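\documentclass[11pt, reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Int}{\operatorname{Int}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[]{A short proof that some ribbon knots are not symmetric unions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Boileau, Kitano, and Nozaki recently found a ribbon knot with no symmetric union presentation.
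We give a short homological proof of their theorem, in which the sphere theorem is the only structural result on $3$-manifolds that is needed.
The same proof applies to an infinite family of Montesinos knots.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:intro}

A symmetric union is obtained from the connected sum of a knot $J$, called the partial knot, and its mirror image by inserting twists along the axis of symmetry.
The construction is due to Kinoshita and Terasaka~\cite{KiTe57} for one twist region and to Lamm~\cite{Lam00} in general.
The resulting knot is always ribbon, which led Lamm to the following question.

\begin{question}[{\cite[Question~5.3]{Lam00}}]
Are all ribbon knots symmetric unions?
\end{question}

Boileau, Kitano, and Nozaki showed that the answer is no.
Their result \cite[Theorem~1.2]{BKN} is the case $n=3$ of the next theorem.

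\begin{theorem}\label{thm:main}
For every odd $n \geq 3$, the Montesinos knot $K_n = K(\frac1n, -\frac1n, \frac1n, -\frac1n, \frac92)$ is ribbon and has no symmetric union presentation.
\end{theorem}

We write $\Sigma_2(K)$ for the double cover of $S^3$ branched along $K$.
Homology and cohomology have integer coefficients unless stated otherwise, and $[h]$ is the homology class of a loop $h$.
The rank of a finite abelian group is its least number of generators.
Theorem~\ref{thm:main} comes from the following obstruction, applied to the regular fiber of $\Sigma_2(K_n)$.

\begin{theorem}\label{thm:obstruction}
Let $K$ be a symmetric union, and suppose that $H = H_1(\Sigma_2(K))$ has rank at least $3$.
If $h$ is a central element of $\pi_1(\Sigma_2(K))$ and $n$ is an integer with $nH \subset \langle [h] \rangle$, then $n^2 H = 0$.
\end{theorem}

As in \cite{BKN}, we start from a $\pi_1$-surjective map $f \colon \Sigma_2(K) \to \Sigma_2(J)$ of degree zero.
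The proof in \cite{BKN} then has two cases.
When $\Sigma_2(J)$ is not aspherical, its possible summands are listed by means of the orbifold theorem and the Poincar\'e conjecture.
When it is aspherical, it is Seifert fibered by \cite{CaJu94, Gab92}.
Following \cite{Ron93, RWZ02}, the map $f$ is then made fiber-preserving and used to produce incompressible tori, which are ruled out by the particular base orbifold $S^2(2,3,3,3,3)$.

None of these steps is needed here, because we follow the fiber in \emph{homology}.
Poincar\'e duality shows that $H$ is an extension of $H_1(\Sigma_2(J))$ by itself.
If $n^2H \neq 0$, this forces $f_*[h] \neq 0$, and it follows quickly that $\Sigma_2(J)$ is aspherical.
A short argument with the Gysin sequence then gives $f_*[h] = 0$, a contradiction.

\begin{remark}
The knots $K_n$, the map $f$, and the band move of Section~\ref{sec:ribbon} are taken from \cite{BKN}, where the knot is $K_3$; we include proofs of the properties we use.
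Playing the center against a free product decomposition is a standard device, also used in \cite{BKN, BKN26}.
Corollary~\ref{cor:extension} is modeled on the metabolizer argument for slice knots \cite{CaGo86}.
It sharpens the rank inequality of \cite[Proposition~7.10]{BKN26}, of which a version for Fox colorings appears in \cite[Theorem~1.3]{Cli25}.
Euler classes and the Gysin sequence are familiar tools for mapping degrees (see, for instance, \cite{Neo15}), and powers of the Euler class of a central extension by $\Z$ appear in Eckmann's work on the Bass conjecture \cite{Eck86}.
The divisibility argument of Section~\ref{sec:gysin}, which replaces the Seifert fiber space theorem, is the main new step.
\end{remark}

\section{Symmetric unions}
\label{sec:symmetric_union}

We fix notation for the construction and then compare the branched covers of a symmetric union and of its partial knot.

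\begin{definition}\label{def:symmetric_union}
Let $\rho$ be the reflection of $S^3 = \mathbb{R}^3 \cup \{\infty\}$ in a plane perpendicular to the projection plane.
The two planes meet in a line, the \emph{axis}.
Let $E$ be one of the two balls bounded by the mirror, and let $J \subset \Int E$ be a knot given by a diagram.
Choose disjoint round balls $B_0, \dots, B_k$ centered on the axis, each meeting $J$ in one planar arc parallel to the axis.
Change $J \cup \rho(J)$ in $B_0$ so as to form the connected sum, and for $i \geq 1$ give the two arcs in $B_i$ any number of half-twists about the axis.
A knot $K$ obtained in this way is a \emph{symmetric union} with \emph{partial knot} $J$.
\end{definition}

Throughout this section, $K$ and $J$ are as above, $M = \Sigma_2(K)$, and $N = \Sigma_2(J)$.
Both manifolds have finite first homology of odd order.
We use the classical determinant formula $\det K = (\det J)^2$ of \cite[Section~2]{Lam00}, that is,
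\begin{equation}\label{eq:det}
|H_1(M)| = |H_1(N)|^2.
\end{equation}

The next statement is \cite[Proposition~2.2]{BKN}.
The underlying epimorphism goes back to \cite[Theorem~3.3]{Lam00}.

\begin{proposition}\label{prop:fold}
There is a map $f \colon M \to N$ which has degree zero and is surjective on $\pi_1$.
\end{proposition}

\begin{proof}
Let $q_K \colon M \to S^3$ and $q_J \colon N \to S^3$ be the projections, and put $X = S^3 \setminus \bigcup_i \Int B_i$.
Define $F \colon X \to S^3$ to be the identity on $X \cap E$ and $\rho$ on $X \cap \rho(E)$.
Then $F^{-1}(J) = K \cap X$, and $F$ takes meridians to meridians.
Since $X$ is simply connected, the meridians normally generate $\pi_1(X \setminus K)$.
Hence the cover $q_J$ pulls back under $F$ to the restriction of $q_K$, and $F$ lifts to a map $f \colon q_K^{-1}(X) \to N$.
This map sends $q_K^{-1}(\partial B_i)$ into the $3$-ball $q_J^{-1}(B_i)$, so we can extend it over each $q_K^{-1}(B_i)$ with values in that ball.
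The resulting map $f \colon M \to N$ misses the points lying over the interior of $X \cap \rho(E)$, and so it has degree zero.

By construction, $f$ maps $q_K^{-1}(X \cap E)$ homeomorphically onto $Y = q_J^{-1}(X \cap E)$.
The closure of $N \setminus Y$ consists of the two balls lying over $\rho(E)$, joined by the $1$-handles $q_J^{-1}(B_i \cap E)$.
It is therefore a regular neighborhood of a graph.
By general position, $\pi_1(Y) \to \pi_1(N)$ is onto, and hence so is $f_*$.
\end{proof}

\begin{corollary}\label{cor:extension}
With $A = H_1(N)$, there is an exact sequence
\[
0 \longrightarrow A \longrightarrow H_1(M) \xrightarrow{\ f_*\ } A \longrightarrow 0.
\]
\end{corollary}

\begin{proof}
The map $f_*$ is onto, so its kernel has order $|A|$ by \eqref{eq:det}.
For rational homology $3$-spheres, $H^2$ is naturally isomorphic to $\Hom(H_1, \Q/\Z)$.
Thus $H^2(N) \cong A$, and $f^* \colon H^2(N) \to H^2(M)$ is injective.
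By Poincar\'e duality, $x \mapsto f^*x \cap [M]$ embeds $H^2(N)$ in $H_1(M)$.
The image lies in $\Ker f_*$, since $f_*(f^*x \cap [M]) = x \cap f_*[M] = 0$.
Comparing orders, the image is all of $\Ker f_*$.
\end{proof}

\section{$K_n$ is a ribbon knot}
\label{sec:ribbon}

The Montesinos link $K(\frac{\beta_1}{\alpha_1}, \dots, \frac{\beta_r}{\alpha_r})$ is the numerator closure of a horizontal row of rational tangles with the indicated fractions.
In particular, $\pm\frac1n$ is a vertical column of $\pm n$ half-twists.
The sign convention does not matter, since Theorem~\ref{thm:main} is unaffected by taking mirror images.
If exactly one $\alpha_i$ is even, as for $K_n$, the link is a knot.
By \cite{Mon73} (see also \cite[Chapter~12.D]{BZH14}), its double branched cover is Seifert fibered, with fundamental group
\begin{equation}\label{eq:pi1}
\langle\, x_1, \dots, x_r, h \mid h \text{ is central},\ x_i^{\alpha_i} h^{\beta_i} = 1 \ (1 \leq i \leq r),\ x_1 \cdots x_r = 1 \,\rangle .
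\end{equation}

\begin{proposition}\label{prop:ribbon}
The knot $K_n$ is ribbon.
\end{proposition}

\begin{proof}
We use the band move of \cite[Lemma~3.3]{BKN}.
Two adjacent columns $\frac1n$ and $-\frac1n$ form a tangle in which they are joined by one arc at the top and one at the bottom.
Attach a flat band which arches over both columns, from the upper left strand of this tangle to the upper right strand.
After surgery along the band, one arc joins the two upper ends of the tangle directly, and the tops of the columns are joined by two nested arcs.
The columns and the nested arcs are the two edges of a $\cap$-shaped strip, with $n$ half-twists in one leg and $-n$ in the other.
These twists cancel.
The inner edge of the strip then closes up with the bottom arc to form a split unknot, and the outer edge joins the two lower ends of the tangle.
So the move deletes the two columns and adds a split unknot.

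Two such moves turn $K_n$ into the split union of $K(\frac92)$ and two unknots.
The $2$-bridge knot $K(\frac92)$ is the stevedore knot $6_1$, which one band move turns into a $2$-component unlink.
Thus three band moves turn $K_n$ into a $4$-component unlink, and $K_n$ is ribbon.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and \ref{thm:obstruction}}
\label{sec:proof}

We need two facts about closed, connected, oriented $3$-manifolds.
They are proved in Sections~\ref{sec:aspherical} and \ref{sec:gysin}.

\begin{proposition}\label{prop:aspherical}
Let $Y$ be such a manifold, and suppose that $\pi_1(Y)$ has non-trivial center.
If $H_1(Y)$ is finite and surjects onto $(\Z/p\Z)^2$ for an odd prime $p$, then $Y$ is aspherical.
\end{proposition}

\begin{proposition}\label{prop:gysin}
Let $M$ and $N$ be such manifolds, both aspherical, and let $f \colon M \to N$ be a $\pi_1$-surjective map of degree zero.
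If $h \in \pi_1(M)$ is central and $[h]$ has finite order in $H_1(M)$, then $f_*[h] = 0$ in $H_1(N)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:obstruction}]
Let $f \colon M \to N$ and $A = H_1(N)$ be as in Section~\ref{sec:symmetric_union}, and suppose that $n^2H \neq 0$.
Then $nA \neq 0$ by Corollary~\ref{cor:extension}.
Since $nA = f_*(nH) \subset \langle f_*[h] \rangle$, we get $f_*[h] \neq 0$.
In particular, $h$ and $f_*(h)$ are non-trivial central elements of $\pi_1(M)$ and $\pi_1(N)$.

As $H$ has odd order and rank at least $3$, it surjects onto $(\Z/p\Z)^3$ for some odd prime $p$.
By Corollary~\ref{cor:extension} again, $A/pA$ is not cyclic.
Proposition~\ref{prop:aspherical} now shows that $M$ and $N$ are aspherical.
Then $f_*[h] = 0$ by Proposition~\ref{prop:gysin}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:ribbon}, $K_n$ is ribbon.
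Abelianizing \eqref{eq:pi1}, we see that $H = H_1(\Sigma_2(K_n))$ has generators $x_1, \dots, x_5, h$ and relations
\[
nx_1 = nx_3 = -h, \qquad nx_2 = nx_4 = h, \qquad 2x_5 = -9h, \qquad x_1 + \dots + x_5 = 0.
\]
Modulo $h$ we have $2x_5 = nx_5 = 0$, so $x_5 = 0$ and $H/\langle h \rangle \cong (\Z/n\Z)^3$.
Hence $\rank H \geq 3$ and $nH \subset \langle h \rangle$.
On the other hand, the assignment
\[
(x_1, x_2, x_3, x_4, x_5, h) \longmapsto (9n-2,\ 2,\ -2,\ 2,\ -9n,\ 2n)
\]
satisfies the relations modulo $9n^2$.
It defines a homomorphism $H \to \Z/9n^2\Z$, which is onto because $9n^2$ is odd.
Thus $n^2H \neq 0$.
Since $h$ is central in \eqref{eq:pi1}, Theorem~\ref{thm:obstruction} shows that $K_n$ is not a symmetric union.
\end{proof}

\begin{remark}
The knots $K_n$ are pairwise distinct, as $\det K_n = 9n^4$.
The proof also covers every reordering of the five tangles.
Indeed, reordering does not change the branched cover, and the four columns can always be deleted in two adjacent pairs of opposite signs.
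\end{remark}

\section{Asphericity: proof of Proposition~\ref{prop:aspherical}}
\label{sec:aspherical}

This is a standard consequence of two classical theorems.
The first is the sphere theorem: an orientable $3$-manifold with $\pi_2 \neq 0$ contains an embedded $2$-sphere which is not null-homotopic \cite[Theorem~4.3]{Hem04}.
The second says that if a finite group acts freely on a closed $3$-manifold homotopy equivalent to $S^3$, then its Sylow $p$-subgroups are cyclic for all odd $p$ \cite[Chapter~XVI, \S9, and Theorem~XII.11.6]{CaEi56}.

\begin{proof}[Proof of Proposition~\ref{prop:aspherical}]
Suppose that $\pi_2(Y) \neq 0$, and take an embedded sphere which is not null-homotopic.
It separates $Y$, because $H_1(Y)$ is finite.
Neither side is simply connected, since a simply connected side would be contractible by duality.
So $\pi_1(Y)$ is a non-trivial free product and has trivial center, contrary to the hypothesis.
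Hence $\pi_2(Y) = 0$.

If $\pi_1(Y)$ were finite, it would act freely on its universal cover, a homotopy $3$-sphere.
A Sylow $p$-subgroup would then be cyclic and would surject onto $(\Z/p\Z)^2$, which is absurd.
So the universal cover is a non-compact $3$-manifold with $\pi_1 = \pi_2 = 0$, and it is contractible by the Hurewicz theorem.
\end{proof}

\section{The Gysin sequence: proof of Proposition~\ref{prop:gysin}}
\label{sec:gysin}

Let $Y$ be an aspherical manifold, let $z \in \pi_1(Y)$ be central of infinite order, and put $\Gamma = \pi_1(Y)/\langle z \rangle$.
Let $e \in H^2(\Gamma)$ be the class of this central extension.
Then $Y$ is homotopy equivalent to the oriented circle bundle over $K(\Gamma, 1)$ with Euler class $e$.
The Gysin sequence \cite[Chapter~5, Section~7]{Spa66} of this bundle contains the exact sequences
\begin{equation}\label{eq:gysin}
H_{i+2}(\Gamma) \xrightarrow{\ \cap\, e\ } H_i(\Gamma) \xrightarrow{\ t\ } H_{i+1}(Y) \qquad (i \geq 0),
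\end{equation}
which are natural under maps of pairs $(Y, z)$.
For $i = 0$ we have $t(1) = \pm[z]$.
So if $[z]$ has finite order $d$, then
\begin{equation}\label{eq:order}
\langle e, H_2(\Gamma) \rangle = d\Z.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:gysin}]
We may assume that $f_*(h) \neq 1$.
This element is central because $f_*$ is onto, and it has infinite order because the fundamental group of an aspherical manifold is torsion-free.
Thus the discussion above applies to $(M, h)$ and to $(N, f_*(h))$.
Write $(\Gamma_M, e_M)$ and $(\Gamma, e)$ for the respective quotients and classes.
The induced homomorphism $\bar f \colon \Gamma_M \to \Gamma$ satisfies $\bar f^* e = e_M$.
Let $m \geq 1$ and $d \geq 1$ be the orders of $[h]$ and $f_*[h]$.
We must show that $d = 1$.

By \eqref{eq:order} for $M$, there is $b \in H_2(\Gamma_M)$ with $\langle e_M, b \rangle = m$.
Put $c_1 = \bar f_* b \in H_2(\Gamma)$.
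Then $t(c_1) = f_* t(b) = 0$ in $H_3(N)$, since $f$ has degree zero.
For $j \geq 2$, the map $t$ vanishes on all of $H_{2j}(\Gamma)$, since $H_{2j+1}(N) = 0$.
By \eqref{eq:gysin}, we can therefore choose classes $c_j \in H_{2j}(\Gamma)$ inductively so that $c_{j+1} \cap e = c_j$.
They satisfy
\[
\langle e^j, c_j \rangle = \langle e, c_1 \rangle = m \qquad \text{for all } j \geq 1.
\]

By \eqref{eq:order} for $N$ and the universal coefficient theorem, there is an integral class $u \in H^2(\Gamma)$ such that $e$ and $du$ agree on $H_2(\Gamma)$.
Then $e = du$ in $H^2(\Gamma; \Q)$, and so $m = d^j \langle u^j, c_j \rangle$.
Thus every power of $d$ divides the positive integer $m$, which forces $d = 1$.
\end{proof}

\end{document}
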